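\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\uU}{\mathcal{U}}
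\newcommand{\vV}{\mathcal{V}}
\newcommand{\xX}{\mathcal{X}}
\DeclareMathOperator{\ba}{ba}
\DeclareMathOperator{\bary}{bar}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\io}{\in\mathbb{N}}
\newcommand{\elli}{\ell_\infty}
\newcommand{\seqn}[1]{\langle#1\colon n\io\rangle}
\newcommand{\seqk}[1]{\langle#1\colon k\io\rangle}

\begin{document}

\title[Isomorphic spaces with and without the Nikodym property]{Isomorphic Grothendieck spaces $C(K)$ with and without the Nikodym property under the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Continuum Hypothesis, we construct totally disconnected compact spaces $K$ and $L$ such that $C(K)$ and $C(L)$ are isomorphic Grothendieck spaces, the clopen algebra of $L$ has the Nikodym property, and that of $K$ does not. Thus no isomorphic property of $C(K)$ characterizes the Vitali--Hahn--Saks property. Moreover, every non-weakly compact operator on $C(K)$ fixes a copy of $\elli$. Hence the Rosenthal property does not imply the Nikodym property, which strengthens a theorem of Talagrand. In ZFC we show that the Nikodym property does follow if $C(K)$ is injective or isomorphic to $\elli/c_0$.
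\end{abstract}

\maketitle

\section{Introduction}

For a Boolean algebra $\aA$, let $C(\aA)$ be the Banach space of continuous real functions on its Stone space $St(\aA)$. The dual of $C(\aA)$ is the space $\ba(\aA)$ of bounded finitely additive signed measures on $\aA$. Following Schachermayer \cite{Sch82}, one says that $\aA$ has
\begin{itemize}
\item \textit{the Nikodym property} if every sequence in $\ba(\aA)$ which is bounded at each element of $\aA$ is bounded in norm;
\item \textit{the Grothendieck property} if weak* convergent sequences in $\ba(\aA)$ converge weakly;
\item \textit{the Vitali--Hahn--Saks property} if $\lim_k\sup_n|\mu_n(A_k)|=0$ whenever $\seqn{\mu_n}$ is a pointwise convergent sequence in $\ba(\aA)$ and $\seqk{A_k}$ is an antichain (a pairwise disjoint sequence) in $\aA$;
\item \textit{the Rosenthal property} if every non-weakly compact operator from $C(\aA)$ to a Banach space \textit{fixes a copy of $\elli$}, that is, restricts to an isomorphism on some subspace isomorphic to $\elli$.
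\end{itemize}
The algebra $\wp(\N)$, like every complete Boolean algebra, has all four properties; see And\^o \cite{And61}, Grothendieck \cite{Gro53}, and Rosenthal \cite{Ros70}.

The Vitali--Hahn--Saks property is the conjunction of the Nikodym and Grothendieck properties, and the Rosenthal property implies the Grothendieck property (see \cite{Sch82}). The Jordan measurable subsets of $[0,1]$ show that the Nikodym property does not imply the Grothendieck property \cite{Sch82}. Haydon's algebra \cite{Hay81} shows that the Vitali--Hahn--Saks property does not imply the Rosenthal property.

It is harder to decide whether information about the Banach space $C(\aA)$ yields the Nikodym property. Talagrand \cite{Tal84} proved under the Continuum Hypothesis ($\CH$) that the Grothendieck property is not enough. Sobota and Zdomskyy \cite{SZ23} reached the same conclusion from the weaker assumption $\frakp=\frakc$, and G\l odkowski and Widz \cite{GW24} forced an example of size $\omega_1<\frakc$. A recent account of the subject is given in \cite{SZu25}.

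The Grothendieck and Rosenthal properties depend only on the isomorphism class of $C(\aA)$. If the Grothendieck property implied the Nikodym property, the same would be true of the Vitali--Hahn--Saks property. The examples above rule out this particular characterization, but they leave two questions, to which we know of no earlier answer. Does the stronger Rosenthal property imply the Nikodym property? Is the Vitali--Hahn--Saks property determined by the Banach space $C(\aA)$ at all? Our main result shows that under $\CH$ both answers are negative.

\begin{theorem}\label{theorem:main}
Assume $\CH$. There are Boolean algebras $\aA\sub\bB$, both with the Rosenthal property, such that:
\begin{enumerate}
\item $\bB$ has the Nikodym property;
\item $\aA$ does not have the Nikodym property; in fact, there is a sequence $\seqn{\mu_n}$ in $\ba(\aA)$ such that $\|\mu_n\|\to\infty$ and, for each $A\in\aA$, $\mu_n(A)=0$ for all but finitely many $n$;
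\item $C(\bB)$ is isomorphic to $C(\aA)\oplus C(\bB)$;
\item $St(\aA)$ does not map continuously onto $\beta\N$.
\end{enumerate}
\end{theorem}

Together with the examples of Schachermayer and Haydon, this determines under $\CH$ which of the four properties imply which.

\begin{corollary}\label{cor:diagram}
Assume $\CH$. The Rosenthal property does not imply the Nikodym property. Hence there are exactly three implications between distinct properties on the above list: the Vitali--Hahn--Saks property implies the Nikodym and Grothendieck properties, and the Rosenthal property implies the Grothendieck property.
\end{corollary}

Taking $K=St(\aA\times\bB)$ and $L=St(\bB)$ answers the second question.

\begin{corollary}\label{cor:invariant}
Assume $\CH$. There are totally disconnected compact spaces $K$ and $L$ such that $C(K)$ and $C(L)$ are isomorphic, the clopen algebra of $L$ has the Vitali--Hahn--Saks property, and the clopen algebra of $K$ does not have the Nikodym property.
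\end{corollary}

The difficulty in Corollary \ref{cor:invariant} is that the spaces are Grothendieck. A space $C(L)$ which is not Grothendieck contains a complemented copy of $c_0$ (see \cite{Cem84}), so one can destroy the Nikodym property by adding a convergent sequence to $L$, without changing $C(L)$ up to isomorphism.

Some isomorphic properties do imply the Nikodym property. The next theorem needs no set-theoretic assumption, and it shows that $L$ in Corollary \ref{cor:invariant} cannot be $\beta\N$ or $\beta\N\sm\N$.

\begin{theorem}\label{theorem:zfc}
Let $\dD$ be a Boolean algebra such that every operator $c_0\to C(\dD)$ extends to an operator $\elli\to C(\dD)$. Then $\dD$ has the Rosenthal and Vitali--Hahn--Saks properties.
\end{theorem}

The hypothesis holds whenever $C(\dD)$ is universally separably injective, in particular when it is injective or isomorphic to $\elli/c_0$ (see \cite{ACCGM}).

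Let us describe the proof of Theorem \ref{theorem:main}. From Talagrand \cite{Tal84} we take the idea, also used in \cite{GW24} and \cite{SZ23}, of building $\aA$ from subsets of a product probability space which are almost uncorrelated with the late coordinates, and of cancelling any unwanted correlation elsewhere in the space. We use Gaussian coordinates. The cancellation can then be made exact, and the Hahn--Banach theorem replaces Talagrand's combinatorial lemma.

The new obstacle is that such an algebra cannot both contain $\wp(\N)$ and have the Grothendieck property (Lemma \ref{lemma:no_nik}). So the copies of $\elli$ in $C(\aA)$ cannot come from copies of $\wp(\N)$ in $\aA$. We put copies of $\wp(\N)$ into a larger algebra, living on a product $\Omega\times\Xi$, and integrate over $\Xi$. Each copy yields continuum many functions on $\Omega$, which have to be brought into $C(\aA)$ one at a time, by adding sets lying between their level sets. We keep the joint ranges of these functions piecewise convex, and this guarantees room for the cancellation between any two level sets. Finally, $\bB$ is a completion of the larger algebra.

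Our conclusion is stronger than that of \cite{SZ23}, but so is our assumption. We do not address whether any of these examples exists in ZFC.

\section{Preliminaries, admissible pairs, and auxiliary lemmas}\label{sec:prelim}

Banach spaces are real, operators are bounded and linear, and $\N=\{0,1,\ldots\}$. The closed unit ball of a space $Y$ is $B_Y$. If $\dD$ is a Boolean algebra and $H\in\dD$, then $[H]$ is the corresponding clopen subset of $St(\dD)$. We identify elements of $\ba(\dD)$ with Radon measures on $St(\dD)$.

We work with two probability spaces,
\[\Omega=\R^\N\times[0,1]^{\omega_1}\quad\text{and}\quad\Xi=\{0,1\}^\N\times[0,1]^{\omega_1}.\]
Each factor $\R$ carries the standard Gaussian measure, and the other factors carry the uniform measures. The coordinate functions of $\Omega$ are denoted by $g_n$ and $t_\alpha$, and those of $\Xi$ by $\xi_n$ and $r_\alpha$ ($n\io$, $\alpha<\omega_1$). We write $\lambda$ for the product measure, both on $\Omega$ and on $\Omega\times\Xi$.

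All subsets of these spaces and all functions on them are measurable with respect to the product $\sigma$-fields, and are considered \textit{modulo null sets}. An \textit{algebra of sets} is thus a Boolean subalgebra $\dD$ of the measure algebra, and we identify $C(\dD)$ with the closed span of $\{\chi_H\colon H\in\dD\}$ in $L_\infty(\lambda)$. A set $A\sub\Omega$ is identified with $A\times\Xi$.

For $\alpha<\omega_1$, let $\Sigma_\alpha$ be the $\sigma$-field on $\Omega$ generated by all $g_n$ and all $t_\beta$ with $\beta<\alpha$. Let $\Sigma_\alpha'$ be the $\sigma$-field on $\Omega\times\Xi$ generated by $\Sigma_\alpha$, all $\xi_n$, and all $r_\beta$ with $\beta<\alpha$. Let
\[P\colon L_\infty(\Omega\times\Xi)\to L_\infty(\Omega)\]
be integration over $\Xi$, and write $P(B)=P\chi_B$. If $B\in\Sigma_\alpha'$, then $P(B)$ is $\Sigma_\alpha$-measurable.

For $f\in L_\infty(\Omega)$ put
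\[\bary(f)=\Big\langle\int fg_n\,d\lambda\colon\ n\io\Big\rangle.\]
The $g_n$ are orthonormal, so $\bary(f)\in\ell_2$. This vector can be prescribed by a function supported on any given non-null set.

\begin{lemma}\label{lemma:gauss}
Let $O\in\Sigma_\alpha$, $\lambda(O)>0$, and $y\in\ell_2$. There is a $\Sigma_\alpha$-measurable function $e$, vanishing outside $O$, such that $\bary(e)=y$ and $\|e\|_\infty\le4\|y\|_2/\lambda(O)^2$.
\end{lemma}
\begin{proof}
For a finitely supported $a\in\ell_2$, the function $f_a=\sum_na_ng_n$ has the same distribution as $\|a\|_2g_0$. Since $\lambda(|g_0|<\eta)\le\eta$ for all $\eta>0$, we have $|f_a|\ge\|a\|_2\lambda(O)/2$ on at least half of $O$. Hence
\[\int_O|f_a|\,d\lambda\ge\|a\|_2\lambda(O)^2/4.\]
So $f_a\chi_O\mapsto\sum_na_ny_n$ is a well-defined functional of norm at most $4\|y\|_2/\lambda(O)^2$ on a subspace of $L_1(O,\Sigma_\alpha,\lambda)$. Let $e$ represent a norm-preserving extension of it.
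\end{proof}

\subsection{Admissible pairs}

For $m\io$, an \textit{$m$-cylinder} is a subset of $\Omega$ obtained by prescribing the signs of finitely many of the $g_n$ with $n\ge m$. In particular, $\Omega$ is an $m$-cylinder. Let $\cC$ be the countable algebra generated by the sets $\{g_n>0\}$, $n\io$.

\begin{definition}
A set $A\sub\Omega$ is \textit{eventually centred} if $\int_Ag_n\,d\lambda=0$ for all but finitely many $n$.
\end{definition}

Part (2) of the next lemma uses a sequence similar to one credited to Avil\'es in \cite[Section 3]{GW24}.

\begin{lemma}\label{lemma:no_nik}
Let $\aA\supseteq\cC$ be an algebra of eventually centred subsets of $\Omega$. For $A\in\aA$ put $\mu_n(A)=n\int_Ag_n\,d\lambda$.
\begin{enumerate}
\item For each non-null $A\in\aA$ we have $|\mu_n|(A)\to\infty$, while $\mu_n(A)=0$ for all but finitely many $n$. So $\aA$ does not have the Nikodym property.
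\item If $\aA$ has the Grothendieck property, then $\wp(\N)$ does not embed into $\aA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functions $g_n^+-1/\sqrt{2\pi}$ are orthogonal and have equal norms in $L_2(\lambda)$, so $\int_Ag_n^+\,d\lambda\to\lambda(A)/\sqrt{2\pi}$. Hence $\mu_n(A\cap\{g_n>0\})\to\infty$. The rest is clear.

(2) Suppose that $\iota\colon\wp(\N)\to\aA$ is an embedding, and put $M_k=\iota(\{k\})$. By (1), there are $n_0<n_1<\ldots$ with $|\mu_{n_k}|(M_k)\ge1$. Define
\[\nu_k(A)=\mu_{n_k}(A\cap M_k)/|\mu_{n_k}|(M_k).\]
Phillips' lemma (see \cite[Chapter VII]{Die84}) says that if a sequence $\seqn{\rho_n}$ in $\ba(\wp(\N))$ converges pointwise to $0$, then $\sum_k|\rho_n(\{k\})|\to0$. Applying it to $\rho_n(X)=\mu_n(A\cap\iota(X))$, we get $\nu_k(A)\to0$ for every $A\in\aA$. As $\|\nu_k\|=1$, the sequence $\seqk{\nu_k}$ is weak* null. It is also disjointly supported, hence equivalent to the unit vector basis of $\ell_1$. So it is not weakly null.
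\end{proof}

We now introduce the convexity condition. A \textit{variable} is a measurable function $u\colon\Omega\times\Xi\to\N$. For a set $s$ of variables, $\fF(s)$ is the algebra generated by the sets $\{u\in X\}$, where $u\in s$ and $X\sub\N$. Note that $\fF(s)$ may have cardinality $\frakc$ even when $s$ is finite.

For a finite tuple $\vec E=\langle E_1,\ldots,E_l\rangle$ of subsets of $\Omega\times\Xi$, let
\[P\vec E=\langle P(E_1),\ldots,P(E_l)\rangle\colon\Omega\to[0,1]^l.\]
For $A\sub\Omega$, let $R(A,\vec E)$ be the essential range of $P\vec E$ on $A$, that is, the set of all $x\in\R^l$ such that $\lambda(A\cap\{P\vec E\in U\})>0$ for every open $U\ni x$. This set is compact, and $P\vec E$ belongs to it almost everywhere on $A$.

\begin{definition}\label{def:cell}
Let $s$ be a finite set of variables and $m\io$. A set $V\sub\Omega$ is an \textit{$(s,m)$-cell} if, for every finite tuple $\vec E$ from $\fF(s)$, the set $R(V,\vec E)$ is convex and
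\[R(V\cap G,\vec E)=R(V,\vec E)\quad\text{for every $m$-cylinder }G.\]
It is an \textit{$s$-cell} if it is an $(s,m)$-cell for some $m$.
\end{definition}

\begin{remark}\label{remark:ranges}
We will use three simple facts.
\begin{enumerate}[(a)]
\item The empty set is an $(s,m)$-cell. Every $(s,m)$-cell is an $(s',m')$-cell for $s'\sub s$ and $m'\ge m$.
\item If $P\vec E=\Lambda\circ P\vec F$ for a linear map $\Lambda$, then $R(A,\vec E)=\Lambda[R(A,\vec F)]$ for all $A$. So the conditions of Definition \ref{def:cell} pass from $\vec F$ to $\vec E$. This applies when $\vec E$ is a subtuple of $\vec F$, and when $\vec F$ is a partition and each member of $\vec E$ is a union of members of $\vec F$.
\item If $U$ is open, then $R(A\cap\{P\vec E\in U\},\vec E)$ is the closure of $R(A,\vec E)\cap U$.
\end{enumerate}
\end{remark}

\begin{definition}\label{def:admissible}
Let $\alpha<\omega_1$. Let $\aA$ be a countable algebra with $\cC\sub\aA\sub\Sigma_\alpha$, and let $\uU$ be a countable set of $\Sigma_\alpha'$-measurable variables containing all $\xi_n$. The pair $(\aA,\uU)$ is \textit{$\alpha$-admissible} if:
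\begin{enumerate}[label=(A.\arabic*)]
\item every $A\in\aA$ is eventually centred;
\item for every finite $s\sub\uU$, every $A\in\aA$ is a finite disjoint union of $s$-cells belonging to $\aA$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:union}
The pair $(\cC,\{\xi_n\colon n\io\})$ is $0$-admissible. If $\alpha<\omega_1$ is a limit ordinal and $(\aA_\beta,\uU_\beta)$, $\beta<\alpha$, are $\beta$-admissible pairs increasing in both coordinates, then $(\bigcup_\beta\aA_\beta,\bigcup_\beta\uU_\beta)$ is $\alpha$-admissible.
\end{lemma}
\begin{proof}
A non-null $A\in\cC$ depends only on $g_0,\ldots,g_{m-1}$ for some $m$. So it is eventually centred and meets every $m$-cylinder in a non-null set. The function $P\vec E$ is constant when $\vec E$ depends only on the $\xi_n$. Hence $A$ is an $(s,m)$-cell for every finite $s\sub\{\xi_n\colon n\io\}$. The second statement holds because being an $s$-cell does not depend on the pair.
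\end{proof}

\subsection{Tests for the Rosenthal and Nikodym properties}

We use Grothendieck's weak compactness criterion in the following form (\cite{Gro53}; see \cite[Chapter VII]{Die84}).

\begin{theorem}[Grothendieck]\label{theorem:criterion}
A bounded set $\mathcal W\sub\ba(\dD)$ fails to be relatively weakly compact if and only if there are an antichain $\seqn{M_n}$ in $\dD$ and measures $\sigma_n\in\mathcal W$ with $\inf_n|\sigma_n(M_n)|>0$.
\end{theorem}

Recall also that an operator is weakly compact if and only if its adjoint is. The last two lemmas of this section are standard.

\begin{lemma}\label{lemma:ros_test}
Let $T\colon C(\dD)\to Y$ be an operator. Suppose that there are an operator $U\colon\elli\to C(\dD)$ and measures $\sigma_k\in T^*[B_{Y^*}]$ such that $\inf_k|\sigma_k(U\chi_{\{k\}})|>0$. Then $T$ fixes a copy of $\elli$.
\end{lemma}
\begin{proof}
By Theorem \ref{theorem:criterion}, applied to the measures $U^*\sigma_k$ on $\wp(\N)$, the operator $TU$ is not weakly compact. Since $\wp(\N)$ has the Rosenthal property \cite{Ros70}, $TU$ is an isomorphism on a subspace $Z$ isomorphic to $\elli$. Then $U$ is an isomorphism on $Z$, and $T$ is an isomorphism on $U[Z]$.
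\end{proof}

\begin{lemma}\label{lemma:hump}
Let $\seqn{\mu_n}$ be a pointwise bounded sequence in $\ba(\dD)$ which is not norm bounded. Let $\vV_k$, $k\io$, be finite partitions of the unit of $\dD$. There is an antichain $\seqk{H_k}$ in $\dD$ such that each $H_k$ lies below a member of $\vV_k$ and $\sup_n|\mu_n(H_k)|>k$.
\end{lemma}
\begin{proof}
Call $H\in\dD$ \textit{large} if $\sup\{|\mu_n(B)|\colon n\io,\ B\le H\}=\infty$. The unit is large, and every finite partition of a large element has a large piece. At step $k$ we have a large $H$ disjoint from $H_0,\ldots,H_{k-1}$, and we may assume that it lies below a member of $\vV_k$. Choose $n$ and $B\le H$ with $|\mu_n(B)|>k+\sup_i|\mu_i(H)|$. Then also $|\mu_n(H\sm B)|>k$. One of $B$ and $H\sm B$ is large. Keep it for the next step, and let $H_k$ be the other one.
\end{proof}

\section{Extending admissible pairs}\label{sec:extending}

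We need two ways of extending an admissible pair. Neither uses $\CH$. The first adds a set lying between two level sets of a function $P(B)$.

\begin{lemma}\label{lemma:set}
Let $(\aA,\uU)$ be $\alpha$-admissible, $B\in\fF(\uU)$, and $a<b$. There is $D\in\Sigma_{\alpha+1}$ such that
\[\{P(B)\ge b\}\sub D\sub\{P(B)>a\}\]
and $(\aA',\uU)$ is $(\alpha+1)$-admissible, where $\aA'$ is the algebra generated by $\aA\cup\{D\}$.
\end{lemma}
\begin{proof}
Put $h=P(B)$ and $O=\{a<h<b\}$. We first find a $\Sigma_\alpha$-measurable function $d$ such that:
\begin{enumerate}[label=(D.\arabic*)]
\item $d=1$ on $\{h\ge b\}$, $d=0$ on $\{h\le a\}$, and $1/4\le d\le3/4$ on $O$;
\item $\bary(d\chi_A)$ is finitely supported for every $A\in\aA$.
\end{enumerate}

Fix a finite $s_0\sub\uU$ with $B\in\fF(s_0)$. By (A.2) and the countability of $\aA$, there are finite partitions $\vV_0,\vV_1,\ldots$ of $\Omega$ into $s_0$-cells from $\aA$, each refining the previous one, such that every $A\in\aA$ is a union of members of some $\vV_q$. If $V\in\vV_q$ and $\lambda(V\cap O)=0$, then the essential range of $h$ on $V$ is an interval disjoint from $(a,b)$. Therefore
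\begin{equation}\label{eq:room}
\lambda(V\cap O)>0,\quad\text{or}\quad V\sub\{h\le a\},\quad\text{or}\quad V\sub\{h\ge b\}.
\end{equation}

Let $d_0=\chi_{\{h\ge b\}}+\frac12\chi_O$. We define numbers $n_0<n_1<\ldots$ and bounded $\Sigma_\alpha$-measurable functions $d_q$ equal to $d_0$ outside $O$. Suppose that $d_q$ is given. Choose $n_q$, larger than the previous numbers, so that for each $V\in\vV_q$ the vector $y_V=\bary(d_q\chi_V)\cdot\chi_{[n_q,\infty)}$ satisfies
\[\|y_V\|_2\le2^{-q-5}\lambda(V\cap O)^2.\]
If $\lambda(V\cap O)>0$, this holds for large $n_q$ because $\bary(d_q\chi_V)\in\ell_2$. Otherwise $d_q\chi_V$ is $0$ or $\chi_V$ by \eqref{eq:room}, so $y_V=0$ for large $n_q$ by (A.1).

By Lemma \ref{lemma:gauss}, there are $\Sigma_\alpha$-measurable functions $e_V$, vanishing outside $V\cap O$, with $\bary(e_V)=y_V$ and $\|e_V\|_\infty\le2^{-q-3}$ (take $e_V=0$ if $V\cap O$ is null). Put $d_{q+1}=d_q-\sum_{V\in\vV_q}e_V$. Then $\|d_{q+1}-d_q\|_\infty\le2^{-q-3}$, and for every union $A$ of members of $\vV_q$ we have
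\begin{equation}\label{eq:cancel}
\int_Ad_{q+1}g_n\,d\lambda=
\begin{cases}
\int_Ad_qg_n\,d\lambda,&n<n_q,\\
0,&n\ge n_q.
\end{cases}
\end{equation}
The functions $d_q$ converge uniformly to a function $d$ satisfying (D.1). Let $A$ be a union of members of $\vV_p$ and let $n\ge n_p$. By \eqref{eq:cancel} and induction, $\int_Ad_{q+1}g_n\,d\lambda=0$ for all $q\ge p$. This gives (D.2).

\medskip

Now put $D=\{t_\alpha<d\}$. The required inclusions follow from (D.1). As $t_\alpha$ is independent of $\Sigma_\alpha$, we have $\bary(\chi_{A\cap D})=\bary(d\chi_A)$ for $A\in\aA$. So $A\cap D$ is eventually centred, and hence so is $A\sm D$. Every element of $\aA'$ is a disjoint union $(A\cap D)\cup(A'\sm D)$ with $A,A'\in\aA$. This proves (A.1).

For (A.2), it is enough to show that if $s\sub\uU$ is finite, $s\supseteq s_0$, and $V\in\aA$ is an $(s,m)$-cell, then so are $V\cap D$ and $V\sm D$. Let $\vec E$ be a tuple from $\fF(s)$. By Remark \ref{remark:ranges}(b) we may assume that $E_1=B$. For $S\in\Sigma_\alpha$, condition (D.1) shows that $S\cap D$ is null exactly when $S\cap\{h>a\}$ is null. Hence, by Remark \ref{remark:ranges}(c), for every $m$-cylinder $G$ we have
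\[R(V\cap G\cap D,\vec E)=R(V\cap G\cap\{h>a\},\vec E)=\overline{R(V,\vec E)\cap\{x\colon x_1>a\}}.\]
The last set is convex and does not depend on $G$. The same argument works for $V\sm D$, with $\{h<b\}$ in place of $\{h>a\}$.
\end{proof}

The second extension adds a variable whose level sets approximate a subsequence of a given antichain. Exact agreement could create gaps in the ranges of the functions $P(\{u\in X\})$. We therefore set aside some cylinders, negligible for a given sequence of measures, over which the variable is chosen at random.

\begin{lemma}\label{lemma:variable}
Let $(\aA,\uU)$ be $\alpha$-admissible. Let $\seqn{M_n}$ be an antichain in the algebra generated by $\aA\cup\fF(\uU)$, let $\seqn{\tau_n}$ be a bounded sequence of non-negative measures in $\ba(\cC)$, and let $\eps>0$. There are numbers $n_1<n_2<\ldots$, sets $W_k\in\cC$, and a variable $u$ such that $(\aA,\uU\cup\{u\})$ is $(\alpha+1)$-admissible and
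\begin{equation}\label{eq:approx}
\tau_{n_k}(W_k)\le\eps\quad\text{and}\quad\{u=k\}\triangle M_{n_k}\sub W_k\quad\text{for every }k\ge1.
\end{equation}
\end{lemma}
\begin{proof}
Write $\aA=\{A_k\colon k\ge1\}$ and $\uU=\{u_k\colon k\ge1\}$. Start with $W_0=\emptyset$, $N_0=\N$, and $n_0=0$.

At step $k\ge1$, choose a finite set $s_k\sub\uU$ containing $u_1,\ldots,u_k$, and a finite subalgebra $\dD_k\sub\aA$ containing $A_1,\ldots,A_k$ and $W_0,\ldots,W_{k-1}$. Take them so large that the sets $M_{n_l}$, $1\le l<k$, belong to the algebra generated by $\dD_k\cup\fF(s_k)$. Using (A.2), split the atoms of $\dD_k$ into non-null $s_k$-cells from $\aA$. We get a finite partition $\vV_k$ of $\Omega$ into $(s_k,m_k)$-cells, for a common number $m_k$.

There are arbitrarily large finite families of pairwise disjoint $m_k$-cylinders. So, by the pigeonhole principle, there are an $m_k$-cylinder $G_k$ and an infinite set $N_k\sub N_{k-1}$ such that $\tau_n(G_k)\le2^{-k}\eps$ for all $n\in N_k$. Pick $n_k\in N_k$ with $n_k>n_{k-1}$, and put
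\[W_k=W_{k-1}\cup G_k,\qquad Z_k=M_{n_k}\sm W_k.\]
This finishes step $k$. Note that $\tau_{n_k}(W_k)\le\eps$ and that the sets $Z_k$ are pairwise disjoint.

\medskip

We now define $u$. The $\sigma$-field $\Sigma''$ generated by $\Sigma_\alpha'$ and $r_\alpha$ is countably generated. Hence there are $\Sigma''$-measurable variables $v_i$, $i\io$, such that $\inf_i\lambda(v_i\ne v)=0$ for every $\Sigma''$-measurable variable $v$. Partition $\Omega$ into non-null sets $T_i$, $i\io$, depending only on $t_\alpha$. Let $w$ be the variable equal to $v_i$ on $T_i\times\Xi$ for each $i$. Define $u$ by
\[\{u=k\}=Z_k\cup\Big(\big(\{w=k\}\cap W_k\big)\sm\bigcup_{l\ge1}Z_l\Big)\quad\text{for }k\ge1,\]
and $u=0$ elsewhere. Then $u$ is $\Sigma_{\alpha+1}'$-measurable and
\begin{equation}\label{eq:sandwich}
Z_k\sub\{u=k\}\sub Z_k\cup W_k\quad\text{for }k\ge1,
\end{equation}
so \eqref{eq:approx} holds.

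\medskip

It remains to check (A.2). Given $A\in\aA$ and a finite $s\sub\uU$, there is $k$ such that $s\sub s_k$ and $A$ is a union of members of $\vV_k$. So fix $k$ and $V\in\vV_k$. Let $m\ge m_k$ exceed the indices of all coordinates on which $G_k$ depends. It suffices to show that $V$ is an $(s_k\cup\{u\},m)$-cell.

Since $V$ lies in an atom of $\dD_k$, there are sets $Z_l'\in\fF(s_k)$, $1\le l<k$, with $V\cap Z_l=V\cap Z_l'$. We may take them pairwise disjoint. For the same reason, each $W_l$ with $l<k$ either contains $V$ or is disjoint from it. Let $j$ be the least number with $1\le j<k$ and $V\sub W_j$, and let $j=k$ if there is none. Then
\begin{equation}\label{eq:j}
V\cap W_l=\emptyset\ \text{ for }l<j,\qquad V\cap G_k\sub W_l\ \text{ for }l\ge j.
\end{equation}

Let $\eE\sub\fF(s_k)$ be a finite partition of $\Omega\times\Xi$ into non-null sets such that each $Z_l'$ is a union of members of $\eE$. Let $\xX$ be a finite partition of $\N$. Put
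\[\vec E=\langle E\colon E\in\eE\rangle,\qquad\vec F=\big\langle E\cap\{u\in X\}\colon E\in\eE,\ X\in\xX\big\rangle.\]
By Remark \ref{remark:ranges}(b), we only need to verify Definition \ref{def:cell} for tuples $\vec F$ of this form.

Call $E\in\eE$ \textit{forced} if $E\sub Z_l'$ for some $1\le l<k$, and put $I_E=\{l\}$ in this case. Otherwise call $E$ \textit{free}, and put $I_E=\{0\}\cup\{l\colon l\ge j\}$. On $V\cap E$ the variable $u$ takes values in $I_E$. For forced $E$ this is immediate from \eqref{eq:sandwich}. For free $E$ and $1\le l<j$, the set $V\cap E$ misses $Z_l\cup W_l$, so $u\ne l$ there, again by \eqref{eq:sandwich}.

For a matrix $x=\langle x_{E,X}\colon E\in\eE,\ X\in\xX\rangle$ write $x_E=\sum_Xx_{E,X}$. Let $\Gamma$ be the set of all non-negative matrices $x$ such that
\[\langle x_E\colon E\in\eE\rangle\in R(V,\vec E),\qquad\text{and}\qquad x_{E,X}=0\ \text{ whenever }X\cap I_E=\emptyset.\]
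As $V$ is an $s_k$-cell, $\Gamma$ is closed and convex. By the previous paragraph, $R(V,\vec F)\sub\Gamma$. The proof will be complete once we show that
\[\Gamma\sub R(V\cap G,\vec F)\quad\text{for every $m$-cylinder }G.\]

Fix such a cylinder $G$, a matrix $x\in\Gamma$, and $\eta>0$. The set $G\cap G_k$ is an $m_k$-cylinder, so $R(V\cap G\cap G_k,\vec E)=R(V,\vec E)$. Hence
\[S=V\cap G\cap G_k\cap\bigcap_{E\in\eE}\big\{|P(E)-x_E|<\eta\big\}\]
is a non-null element of $\Sigma_\alpha$. For each $E\in\eE$ choose a Borel function $\varphi_E\colon[0,1]\to I_E$ such that
\[x_E\cdot\lambda\big(\varphi_E(r_\alpha)\in X\big)=x_{E,X}\quad\text{for all }X\in\xX.\]
This is possible by the definition of $\Gamma$. Let $v$ be the variable equal to $\varphi_E(r_\alpha)$ on each $E\in\eE$. It is $\Sigma''$-measurable. The sets $E$ do not depend on $r_\alpha$, so $P(E\cap\{v\in X\})=P(E)\cdot\lambda(\varphi_E(r_\alpha)\in X)$. Therefore
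\begin{equation}\label{eq:v}
\big|P(E\cap\{v\in X\})-x_{E,X}\big|<\eta\quad\text{on }S.
\end{equation}

We claim that $u=v$ on $S\cap\{w=v\}$. If $E$ is forced, then on $S\cap E$ both variables equal the only element of $I_E$. Let $E$ be free. Then $S\cap E$ misses every $Z_l$: for $l<k$ because $E\cap Z_l'=\emptyset$, and for $l\ge k$ because $S\sub G_k\sub W_l$. By \eqref{eq:j}, $S\sub W_l$ for every non-zero $l\in I_E$. So the definition of $u$ gives $u=w$ on $S\cap E\cap\{w\in I_E\}$, and the claim follows.

Choose $i$ with $\lambda(v_i\ne v)<\eta\lambda(S)$. Then $S'=S\cap\{P(\{v_i\ne v\})<\eta\}$ is a non-null element of $\Sigma_\alpha$. By independence, $S'\cap T_i$ is non-null too. On this set we have $P(\{u\ne v\})<\eta$, by the claim. Together with \eqref{eq:v}, this gives
\[\big|P(E\cap\{u\in X\})-x_{E,X}\big|<2\eta\quad\text{on }S'\cap T_i\]
for all $E\in\eE$ and $X\in\xX$. Since $S'\cap T_i\sub V\cap G$ and $\eta$ was arbitrary, $x\in R(V\cap G,\vec F)$.
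\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{sec:proof}

We use $\CH$ only to iterate the two extension lemmas.

\begin{lemma}\label{lemma:recursion}
Assume $\CH$. There are an algebra $\aA\supseteq\cC$ of subsets of $\Omega$ and a set of variables $\uU\supseteq\{\xi_n\colon n\io\}$ such that the following hold, where $\bB_0$ is the algebra generated by $\aA\cup\fF(\uU)$:
\begin{enumerate}[label=(B.\arabic*)]
\item every $A\in\aA$ is eventually centred;
\item $P(B)\in C(\aA)$ for every $B\in\bB_0$;
\item for every antichain $\seqn{M_n}$ in $\bB_0$, bounded sequence $\seqn{\tau_n}$ of non-negative measures on $\cC$, and $\eps>0$, there are $n_1<n_2<\ldots$, $W_k\in\cC$, and $u\in\uU$ satisfying \eqref{eq:approx}.
\end{enumerate}
\end{lemma}
\begin{proof}
A \textit{task} for an admissible pair is a triple $(B,a,b)$ as in Lemma \ref{lemma:set} or a triple $(\langle M_n\rangle,\langle\tau_n\rangle,\eps)$ as in Lemma \ref{lemma:variable}. Each admissible pair has $\frakc=\omega_1$ tasks, and they remain tasks for every larger pair. Fix a surjection $f\colon\omega_1\to\omega_1\times\omega_1$ such that the first coordinate of $f(\alpha)$ never exceeds $\alpha$.

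We construct an increasing sequence of $\alpha$-admissible pairs $(\aA_\alpha,\uU_\alpha)$, $\alpha<\omega_1$, and list the tasks of each pair in order type $\omega_1$ as soon as it is defined. At $0$ and at limit ordinals we use Lemma \ref{lemma:union}. If $f(\alpha)=(\beta,\gamma)$, we obtain $(\aA_{\alpha+1},\uU_{\alpha+1})$ by applying Lemma \ref{lemma:set} or Lemma \ref{lemma:variable} to $(\aA_\alpha,\uU_\alpha)$ and the $\gamma$-th task of $(\aA_\beta,\uU_\beta)$.

Put $\aA=\bigcup_\alpha\aA_\alpha$ and $\uU=\bigcup_\alpha\uU_\alpha$. Condition (B.1) is clear. Condition (B.3) holds because every countable subset of $\bB_0$ appears at a countable stage.

For (B.2), first let $B\in\fF(\uU)$ and $N\ge1$. For each $i<N$ there is $D_i\in\aA$ with
\[\{P(B)\ge(i+1)/N\}\sub D_i\sub\{P(B)>i/N\}.\]
Then $\|P(B)-\frac1N\sum_{i<N}\chi_{D_i}\|_\infty\le1/N$, so $P(B)\in C(\aA)$. An arbitrary element of $\bB_0$ is a finite disjoint union of sets $A\cap B$ with $A\in\aA$ and $B\in\fF(\uU)$, and $P(A\cap B)=\chi_AP(B)$.
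\end{proof}

Fix $\aA$, $\uU$, and $\bB_0$ as in Lemma \ref{lemma:recursion}. For $B\sub\Omega\times\Xi$ put $\vartheta(B)=\|P(B)\|_\infty$, and define
\[\bB=\Big\{B\sub\Omega\times\Xi\colon\ \inf_{B'\in\bB_0}\vartheta(B\triangle B')=0\Big\}.\]
The function $\vartheta$ is monotone and countably subadditive. So $\bB$ is an algebra containing $\bB_0$, and it is closed in the metric $\vartheta(B\triangle B')$. Consequently:
\begin{enumerate}[label=(B.\arabic*),start=4]
\item if $H_k\in\bB$ and $\sum_k\vartheta(H_k)<\infty$, then $\bigcup_kH_k\in\bB$.
\end{enumerate}
Since $\|P(B)-P(B')\|_\infty\le\vartheta(B\triangle B')$, condition (B.2) gives:
\begin{enumerate}[label=(B.\arabic*),start=5]
\item $P$ maps $C(\bB)$ into $C(\aA)$.
\end{enumerate}

Call an antichain $\seqk{H_k}$ in $\bB$ \textit{full} if $\bigcup_{k\in X}H_k\in\bB$ for every $X\sub\N$. By (B.4), every antichain with $\vartheta(H_k)\le2^{-k}$ is full. The non-zero level sets of any $u\in\uU$ also form a full antichain.

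The next argument is modelled on Schachermayer's treatment of the Jordan algebra \cite{Sch82}.

\begin{lemma}\label{lemma:b_nik}
The algebra $\bB$ has the Nikodym property.
\end{lemma}
\begin{proof}
Suppose that a sequence $\seqn{\mu_n}$ in $\ba(\bB)$ is pointwise bounded but not norm bounded. Let $\vV_k$ be the partition of $\Omega\times\Xi$ according to the values of $\xi_0,\ldots,\xi_{k-1}$. Lemma \ref{lemma:hump} gives an antichain $\seqk{H_k}$ with $\vartheta(H_k)\le2^{-k}$ and $\sup_n|\mu_n(H_k)|>k$. This antichain is full. So the measures $X\mapsto\mu_n(\bigcup_{k\in X}H_k)$ form a pointwise bounded sequence in $\ba(\wp(\N))$ which is not norm bounded. This contradicts the Nikodym property of $\wp(\N)$.
\end{proof}

\begin{lemma}\label{lemma:b_ros}
The algebra $\bB$ has the Rosenthal property.
\end{lemma}
\begin{proof}
Let $T\colon C(\bB)\to Y$ be a non-weakly compact operator, and put $\mathcal W=T^*[B_{Y^*}]$. Every full antichain $\seqk{H_k}$ defines an operator $\elli\to C(\bB)$ by $a\mapsto\sum_ka_k\chi_{H_k}$. By Lemma \ref{lemma:ros_test}, it is therefore enough to find a full antichain such that
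\begin{equation}\label{eq:goal}
\inf_k\sup_{\sigma\in\mathcal W}|\sigma(H_k)|>0.
\end{equation}

By Theorem \ref{theorem:criterion}, some countable set $\{\sigma_n\colon n\io\}\sub\mathcal W$ is not relatively weakly compact. Consider the Radon measure $\nu=\sum_n2^{-n}|\sigma_n|$ on $L=St(\bB)$. Call a closed set $F\sub L$ \textit{thin} if
\[\inf\{\vartheta(H)\colon H\in\bB,\ F\sub[H]\}=0.\]
Finite unions of thin sets are thin. Take an increasing sequence of thin sets whose measures tend to $\sup\{\nu(F)\colon F\text{ thin}\}$, and let $S$ be its union. Then $\nu(F\sm S)=0$ for every thin $F$. Let $\sigma_n'$ and $\sigma_n''$ be the restrictions of $\sigma_n$ to $S$ and to $L\sm S$, respectively.

\medskip

\textit{Case 1: $\{\sigma_n'\colon n\io\}$ is not relatively weakly compact.} Then there are $\delta>0$, an antichain $\seqk{M_k}$ in $\bB$, and numbers $n_k$ with $|\sigma_{n_k}|([M_k]\cap S)>2\delta$. Fix $k$. The same inequality holds with $S$ replaced by some thin set. So there is $H\in\bB$ with $\vartheta(H)\le2^{-k}$ and $|\sigma_{n_k}|(M_k\cap H)>2\delta$. Choose $H_k\in\bB$ with $H_k\sub M_k\cap H$ and $|\sigma_{n_k}(H_k)|>\delta$. The antichain $\seqk{H_k}$ is full and satisfies \eqref{eq:goal}.

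\medskip

\textit{Case 2: $\{\sigma_n'\colon n\io\}$ is relatively weakly compact.} Then $\{\sigma_n''\colon n\io\}$ is not. Let $\nu''$ be the restriction of $\nu$ to $L\sm S$. We claim that $\nu''(H)\to0$ as $\vartheta(H)\to0$, $H\in\bB$. Otherwise there are $\eta>0$ and $E_i\in\bB$ with $\vartheta(E_i)\le2^{-i}$ and $\nu''(E_i)\ge\eta$. By (B.4), the decreasing sets $E_i'=\bigcup_{l\ge i}E_l$ belong to $\bB$. Then $F=\bigcap_i[E_i']$ is thin and $\nu(F\sm S)\ge\eta$, a contradiction.

By the claim, each element of $\bB$ can be approximated in $\nu''$-measure by elements of $\bB_0$. So the restriction operator $\rho\colon\ba(\bB)\to\ba(\bB_0)$ is an isometry on the closed subspace $L_1(\nu'')$, which contains every $\sigma_n''$. Thus $\{\rho\sigma_n''\colon n\io\}$ is not relatively weakly compact, whereas $\{\rho\sigma_n'\colon n\io\}$ is. It follows that $\rho[\mathcal W]$ is not relatively weakly compact.

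Theorem \ref{theorem:criterion} now gives $\delta>0$, an antichain $\seqn{M_n}$ in $\bB_0$, and measures $\pi_n\in\mathcal W$ with $|\pi_n(M_n)|\ge2\delta$. Apply (B.3) with $\eps=\delta$ and with $\tau_n$ equal to the restriction of $|\pi_n|$ to $\cC$. The resulting sets $\{u=k\}$, $k\ge1$, form a full antichain, and
\[|\pi_{n_k}(\{u=k\})|\ge|\pi_{n_k}(M_{n_k})|-|\pi_{n_k}|(W_k)\ge\delta.\]
So \eqref{eq:goal} holds in this case too.
\end{proof}

The isomorphism comes from Pe\l czy\'nski's decomposition method \cite{Pel60}.

\begin{lemma}\label{lemma:iso}
The space $C(\bB)$ is isomorphic to $C(\aA)\oplus C(\bB)$.
\end{lemma}
\begin{proof}
The sets $F_j=\{\xi_0=\ldots=\xi_{j-1}=0,\ \xi_j=1\}$, $j\io$, partition $\Omega\times\Xi$, and $P(F_j)$ is constantly $2^{-j-1}$. Let $Z$ be the space of bounded sequences in $C(\aA)$, with the supremum norm. For $\langle f_j\rangle\in Z$ put $J\langle f_j\rangle=\sum_jf_j\chi_{F_j}$.

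If all $f_j$ are $\aA$-simple functions with values in one finite set, then each level set of $J\langle f_j\rangle$ has the form $\bigcup_j(A_j\cap F_j)$ with $A_j\in\aA$. It belongs to $\bB$ by (B.4). Such sequences are dense in $Z$, so $J$ is an operator from $Z$ to $C(\bB)$. By (B.5), the formula
\[Qf=\big\langle2^{j+1}P(f\chi_{F_j})\colon\ j\io\big\rangle\]
defines an operator $Q\colon C(\bB)\to Z$, and $QJ$ is the identity. Since $Z\cong C(\aA)\oplus Z$, we get
\[C(\bB)\cong Z\oplus\ker Q\cong C(\aA)\oplus Z\oplus\ker Q\cong C(\aA)\oplus C(\bB).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Lemma \ref{lemma:b_ros}, $\bB$ has the Rosenthal property. By (B.5), $P$ is a projection of $C(\bB)$ onto $C(\aA)$. If an operator $T$ on $C(\aA)$ is not weakly compact, then neither is $TP$. So $TP$ is an isomorphism on some copy $Z\sub C(\bB)$ of $\elli$, and then $T$ fixes the copy $P[Z]$. Hence $\aA$ has the Rosenthal property, and in particular the Grothendieck property.

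Statements (1) and (3) are Lemmas \ref{lemma:b_nik} and \ref{lemma:iso}. Statement (2) follows from (B.1) and Lemma \ref{lemma:no_nik}(1). Statement (4) follows from Lemma \ref{lemma:no_nik}(2) by Stone duality.
\end{proof}

\section{Proof of Theorem \ref{theorem:zfc}}\label{sec:zfc}

\begin{proof}[Proof of Theorem \ref{theorem:zfc}]
By the hypothesis, for every antichain $\seqk{H_k}$ in $\dD$ there is an operator $U\colon\elli\to C(\dD)$ with $U\chi_{\{k\}}=\chi_{[H_k]}$ for all $k$. Theorem \ref{theorem:criterion} and Lemma \ref{lemma:ros_test} then give the Rosenthal property, and hence the Grothendieck property. It remains to prove the Nikodym property.

Suppose that a sequence $\seqn{\mu_n}$ in $\ba(\dD)$ is pointwise bounded but not norm bounded. By Lemma \ref{lemma:hump}, there is an antichain $\seqk{H_k}$ with $\sup_n|\mu_n(H_k)|>k$. Let $U$ be as above, and let $\nu=\sum_n2^{-n}|\mu_n|/(1+\|\mu_n\|)$. For $X\sub\N$ put
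\[\theta(X)=\sup\sum_i\|U\chi_{X_i}\|_{L_1(\nu)},\]
the supremum being taken over all finite partitions $\{X_i\}$ of $X$. We have $\sum_i|U\chi_{X_i}|\le\|U\|$ pointwise. So $\theta$, the variation of an $L_1(\nu)$-valued measure, is a finite and finitely additive measure on $\wp(\N)$.

We now pass to a subsequence as in Drewnowski's lemma \cite{Dre72}. Choose infinite sets $N_0\supseteq N_1\supseteq\ldots$ with $\theta(N_i)\le2^{-i}\theta(\N)$, and an infinite set $N$ such that every $N\sm N_i$ is finite. Then $\theta(N\sm[0,l])\to0$ as $l\to\infty$. For $X\sub N$ we have
\[\Big\|U\chi_X-\sum_{k\in X,\ k\le l}\chi_{[H_k]}\Big\|_{L_1(\nu)}\le\theta(N\sm[0,l]).\]
So $U\chi_X$ equals the characteristic function of $\bigcup_{k\in X}[H_k]$ almost everywhere with respect to $\nu$. Choose $E_X\in\dD$ with
\[\{U\chi_X\ge2/3\}\sub[E_X]\sub\{U\chi_X>1/3\}.\]
Then $\sum_{k\in X}\mu_n(H_k)=\mu_n(E_X)$ for all $n$. Hence the measures $X\mapsto\sum_{k\in X}\mu_n(H_k)$ are pointwise bounded on $\wp(N)$. They are not norm bounded, which contradicts the Nikodym property of $\wp(N)$.
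\end{proof}

\section{Open questions}\label{sec:questions}

Both lemmas of Section \ref{sec:extending} rely on the countability of the pair being extended. We do not know whether the method of \cite{SZ23} can remove this restriction.

\begin{question}
Do the conclusions of Corollaries \ref{cor:diagram} and \ref{cor:invariant} follow from $\frakp=\frakc$, or from Martin's axiom?
\end{question}

The Rosenthal property passes to quotient spaces. For infinite-dimensional spaces $C(\dD)$, being a quotient of $\elli$ therefore lies between being isomorphic to $\elli$, which is covered by Theorem \ref{theorem:zfc}, and having the Rosenthal property, which is covered by Theorem \ref{theorem:main}.

\begin{question}
Suppose that $C(\dD)$ is a quotient of $\elli$. Must $\dD$ have the Nikodym property?
\end{question}

The proof of Theorem \ref{theorem:zfc} extends an operator to the non-separable space $\elli$. It is natural to ask whether extensions to separable superspaces suffice.

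\begin{question}
Suppose that $C(\dD)$ is a separably injective Grothendieck space. Must $\dD$ have the Nikodym property?
\end{question}

\end{document}
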